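\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sh}{\mathcal S}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\LL}{\mathbf L}
\newcommand{\bl}{\bullet}
\newcommand{\wh}{\circ}

\title{\bf On-Shell Diagrams and the Higher Poles of\\
Simply-Laced Affine Toda S-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simply-laced simple Lie algebra. The bootstrap S-matrix of the
associated affine Toda field theory has poles of order up to twelve, which are
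expected to come from Feynman diagrams whose internal lines all go on shell
together. We sum the leading singularities of these diagrams at every loop order.
We prove, uniformly in $\g$, that at every pole the sum reproduces all the leading
Laurent coefficients predicted by the bootstrap. This was previously known up to
one loop, and at two loops for poles of order three.
\end{abstract}

\section{Introduction}
\subsection{Background}

The subject of this paper is the perturbative origin of the multiple poles in the
exact S-matrices of affine Toda field theories.

Let $\g$ be a simply-laced simple Lie algebra of rank at least two. Write $I$ for
the nodes of its Dynkin diagram, $h$ for its Coxeter number and $\Phi$ for its
roots, normalized by $(\gamma,\gamma)=2$. The affine Toda theory of $\g$ is the
field theory in $1+1$ dimensions with Lagrangian
\begin{equation}
\tfrac12\,\partial\phi\cdot\partial\phi
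-\frac{m^2}{g^2}\sum_{i\in I\cup\{0\}}d_i\,e^{g\,\alpha_i\cdot\phi},
\end{equation}
where $\alpha_0$ is the lowest root, the $d_i$ are the Kac labels and $g$ is a real
coupling. It has one species of particle, of mass $m_a$, for each $a\in I$.

The masses and cubic couplings are governed by a Coxeter element $w$. Let $\Pi$ be
the oriented plane on which $w$ acts as the rotation by $2\pi/h$, and let
$\gamma\mapsto p_\gamma$ be a suitable multiple of the orthogonal projection to
$\Pi$. Put
\begin{equation}
\omega(\gamma,\delta)=p_\gamma\wedge p_\delta .
\end{equation}
We regard $\Pi$ as the plane of momenta with imaginary rapidity. Given root vectors
with $(e_\gamma,e_{-\gamma})=1$, we write
$[e_\gamma,e_\delta]=N_{\gamma\delta}\,e_{\gamma+\delta}$.

\begin{theorem}[\cite{D1,D2,Fr,FLO}]\label{rule}
The species correspond to the $w$-orbits in $\Phi$, and $|p_\gamma|=m_a$ for
$\gamma$ in the orbit $a$. Suppose that a line entering a cubic vertex has the
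species and momentum of a root $\gamma$. The on-shell configurations with non-zero
coupling are those in which the other two entering lines have the species and
momenta of roots $\delta$ and $-\gamma-\delta$. For suitable root vectors, the
coupling is
\begin{equation}\label{coupling}
C=\frac{2\ii g}{\sqrt h}\,N_{\gamma\delta}\,\omega(\gamma,\delta).
\end{equation}
\end{theorem}

The bootstrap leads to the following conjecture for the S-matrix
\cite{AFZ,BCDS1,CM,D1}. Define integers $n_{ab}(r)$ by
\begin{equation}\label{ndef}
n_{ab}(r-1)+n_{ab}(r+1)=\sum_{c\sim b}n_{ac}(r),\qquad
n_{ab}(0)=0,\quad n_{ab}(1)=\delta_{ab},
\end{equation}
where $c\sim b$ means that the nodes are adjacent. Then
\begin{equation}
S_{ab}(\theta)=\prod_{r=1}^{h-1}\{r\}^{n_{ab}(r)},\qquad
\{r\}=\frac{(r-1)(r+1)}{(r-1+B)(r+1-B)},
\end{equation}
where $(r)=\sinh(\frac\theta2+\frac{\ii\pi r}{2h})/
\sinh(\frac\theta2-\frac{\ii\pi r}{2h})$ and $B=2g^2/(4\pi+g^2)$.

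At $\theta=\ii\pi r/h$, $0<r<h$, this function has a pole of order
$P=n_{ab}(r-1)+n_{ab}(r+1)$. Put $\theta=\ii(\pi r/h+u)$ and expand in $g$. The
$L$-loop term, of order $g^{2L+2}$, has a pole of order at most $L+1$ at $u=0$. Its
part of order $u^{-L-1}$ is the corresponding term of
\begin{equation}\label{target}
\Big(1+\frac\ve u\Big)^{n_{ab}(r-1)}\Big(1-\frac\ve u\Big)^{n_{ab}(r+1)},
\qquad \ve=\frac{g^2}{2h}.
\end{equation}
The coefficients of \eqref{target} are called the \emph{leading Laurent
coefficients} at the pole.

Coleman and Thun observed that anomalous thresholds in two dimensions produce poles
\cite{CT}. By the usual power counting, the terms of order $(\ve/u)^{L+1}$ come from
the $L$-loop diagrams which have only cubic vertices and whose internal lines can
all be on shell at once. The sum of these \emph{on-shell diagrams} should therefore
be \eqref{target}.

Braden, Corrigan, Dorey and Sasaki checked the top coefficient for $P=2$ and $P=3$
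in 1991 \cite{BCDS2}. Dorey and Polvara \cite{DP1,DP2} organized the diagrams into
networks, within which most contributions cancel. In this way they obtained all the
leading coefficients for $P\le3$, the one-loop coefficient for every $P$, and the
one-particle reducible part at fifth-order poles. Fabri and Polvara then derived the
whole one-loop S-matrix \cite{FP}.

\subsection{Motivations and Outline}

The computation of all the leading coefficients at a pole of arbitrary order is left
as an open problem in \cite[\S1]{DP2}. The obstacle is the number of diagrams. For
$E_8$ there are poles of order twelve, and one must go to eleven loops. To our
knowledge, no complete coefficient has been obtained beyond two loops.

We solve this problem here, by proving that the on-shell diagrams sum to
\eqref{target} for all $\g$, all poles and all numbers of loops (theorem \ref{main}).
As in \cite{BCDS2,DP2}, the object that we compute is the sum of the on-shell
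diagrams, with the physical masses in their classical ratios. We do not re-derive the
power counting which makes the remaining diagrams less singular. We approach the mass
shell as in \cite{FP}, keeping the incoming momenta on shell and displacing the
outgoing ones.

The idea is to avoid listing the diagrams. Sliced in time, an on-shell diagram is a
history of roots which move on straight lines, merge and split. The sum over
histories obeys a recursion, and we solve that recursion inside the shuffle algebra
of the Yangian of $\g$. The exponents in \eqref{target} then appear as values of the
Euler form of a Dynkin quiver.

Several ingredients have antecedents. The space-time picture is that of Coleman and
Norton \cite{CN}, and the drawings we use are close to the webs of \cite{GMW}. The
recursion describes a quantum $N$-wave system, whose $\mathfrak{gl}_N$ version was
diagonalized by Kulish and Reshetikhin \cite{KR}. Our evaluation maps are rational
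analogues of the specialization maps of Negu\c t and Tsymbaliuk \cite{NT}.

In section \ref{prelim} we express the leading singularity of an on-shell diagram as
an integral over a cone (proposition \ref{leading}), and we recall the shuffle
algebra. Section \ref{poles} contains the main theorem and its proof. Section
\ref{outlook} lists some remaining questions.

\section{On-Shell Diagrams and Shuffle Algebras}\label{prelim}

\subsection{Coxeter orbits}

The vectors $p_\gamma$, $\gamma\in\Phi$, lie on $2h$ equally spaced rays. A
\emph{frame} is a pair of linear coordinates $(y,t)$ on $\Pi$ such that $dy\wedge dt$
is the area form and no $t(p_\gamma)$ vanishes. We think of $t$ as time, and of $y$
as increasing from left to right.

In any frame, the roots with $t(p_\gamma)>0$ form a positive system. Let $Q_+$ be the
monoid which they generate. A non-zero $\nu\in Q_+$ has \emph{velocity}
$v_\nu=y(p_\nu)/t(p_\nu)$. We call $\nu$ \emph{faster} than $\nu'$, and $\nu'$
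\emph{slower} than $\nu$, if $v_\nu>v_{\nu'}$. This is equivalent to
$\omega(\nu,\nu')>0$. We use the following standard facts \cite{St,Ga,KST}.

\begin{enumerate}[(C1)]
\item The simple roots are the roots $\alpha_i$, $i\in I_\bl$, on the fastest ray and
the roots $\alpha_j$, $j\in I_\wh$, on the slowest ray. Adjacent nodes have different
colours, and $w=w_\bl w_\wh$, where $w_\bl$ and $w_\wh$ are the products of the simple
reflections of each colour. The orbit $i$ contains $\alpha_i$ if $i\in I_\bl$, and
$-\alpha_i$ if $i\in I_\wh$. In particular, the roots on any one ray are mutually
orthogonal.
\item Orient the Dynkin diagram from $I_\bl$ to $I_\wh$, and let $M_\gamma$ be the
indecomposable representation of this quiver of dimension $\gamma$. The columns of the
Auslander--Reiten quiver are the sets of positive roots on successive rays, starting
from the slowest. The Auslander--Reiten translation acts as $w$.
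\end{enumerate}

A non-zero map between distinct indecomposables goes forward in the Auslander--Reiten
quiver. Applying this to each summand of a subrepresentation, we obtain from (C2):

\begin{lemma}\label{stable}
The dimension vector of a proper non-zero subrepresentation of $M_\gamma$ is slower
than $\gamma$.
\end{lemma}

Write $\nu=\sum_i\nu^i\alpha_i$. The Euler form of the quiver is
\begin{equation}\label{euler}
\langle\nu,\rho\rangle=\sum_i\nu^i\rho^i-\sum_{i\to j}\nu^i\rho^j .
\end{equation}
It satisfies $\langle\nu,\rho\rangle+\langle\rho,\nu\rangle=(\nu,\rho)$ and
$\langle\rho,\nu\rangle=-\langle\nu,w\rho\rangle$. Hence
$\langle\nu,\rho\rangle=(\nu,(1-w)^{-1}\rho)$, which does not depend on the frame.

\begin{lemma}\label{mult}
Let $0<r<h$ and let $\alpha$ be a root in the orbit $a$. If the orbit $b$ contains a
root $\beta$ such that the oriented angle from $p_\alpha$ to $p_\beta$ is $\pi r/h$,
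then
\[
n_{ab}(r-1)=-\langle\alpha,\beta\rangle,\qquad n_{ab}(r+1)=\langle\beta,\alpha\rangle .
\]
Otherwise $n_{ab}(r\pm1)=0$.
\end{lemma}

\begin{proof}
Choose a frame in which $\alpha$ is on the fastest ray. Then $\alpha=\alpha_a$ and
$\langle\nu,\alpha\rangle=\nu^a$. For $k\in\mathbb Z$ let $\gamma_{b,k}$ be the root of
the orbit $b$ at angle $\pi k/h$ from $p_\alpha$, or $0$ if there is none. For
$i\in I_\bl$ and $j\in I_\wh$ we have
\[
-\alpha_j+w_\bl\alpha_j=\sum_{c\sim j}\alpha_c,\qquad
\alpha_i+w\alpha_i=\sum_{c\sim i}w_\bl\alpha_c .
\]
As in \cite[\S3]{YZ}, we read these identities and their images under $w$ as a
difference equation on $I\times\mathbb Z$, namely
$\gamma_{b,k-1}+\gamma_{b,k+1}=\sum_{c\sim b}\gamma_{c,k}$. So the numbers
$\langle\gamma_{b,k-1},\alpha\rangle$ satisfy \eqref{ndef}, including its initial
conditions, and equal $n_{ab}(k)$. Finally,
$\langle w^{-1}\beta,\alpha\rangle=-\langle\alpha,\beta\rangle$.
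\end{proof}

Every pole thus comes from such a pair $\alpha,\beta$. We fix the pair from now on,
and put $\omega_0=\omega(\alpha,\beta)>0$. All frames will be such that $\alpha$ and
$\beta$ are positive.

\subsection{On-shell diagrams}\label{webs}

A \emph{diagram} $\Gamma$ is a finite graph with trivalent vertices, two incoming legs
and any number of outgoing legs. Each oriented edge or leg carries a root, which
changes sign with the orientation. The roots entering a vertex sum to zero. The
incoming legs carry $\alpha$ and $\beta$, and the outgoing legs carry positive roots.
A component may be a single line without vertices. We call $\Gamma$ \emph{elastic} if
it is connected and has exactly two outgoing legs, carrying $\alpha$ and $\beta$.

Write $p_e$ for the projection of the root on $e$. A \emph{web} on $\Gamma$ is a
drawing in $\Pi$ in which each internal edge is a segment $\tau_ep_e$ with $\tau_e>0$,
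and each leg is a ray directed along its momentum. Lines are allowed to cross. We call
$\Gamma$ \emph{on-shell} if it carries a web.

The existence of a web is the statement that the Landau equations have a solution with
all parameters positive. So by theorem \ref{rule} the elastic on-shell diagrams are
the Feynman diagrams described in the introduction. The roots are determined by the
species. Indeed, if $(p'_e)$ were a second on-shell routing of the same external
momenta, then $\sum_e\tau_e\,p_e\cdot(p_e-p'_e)=0$ and $|p'_e|=|p_e|$ would force
$p'_e=p_e$. The three roots at a vertex are distinct, so the symmetry factor is $1$.

For $\nu$ in the root lattice and $x\in\Pi$, put
\begin{equation}
\nu(x)=x\wedge p_\nu .
\end{equation}
Along an edge or leg $e$ carrying $\gamma$, the function $\gamma(x)$ has a constant
value $\mu_e$, the \emph{moment} of $e$. The moments are conserved at the vertices, so
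they form a real-valued flow on $\Gamma$. By (C1) no two momenta at a vertex are
parallel, so every flow determines the positions of the vertices. The webs on $\Gamma$
therefore form an open polyhedral cone in the space of flows. On the flows with given
outgoing moments we use the Lebesgue measure $d\mu$ for which the integer flows
vanishing on the outgoing legs have covolume one.

Given a frame, orient every edge towards the future. At each vertex two positive roots
$\delta,\delta'$, with $\delta$ the faster, either \emph{merge} into $\delta+\delta'$ or
are produced by \emph{splitting} it. Taking root vectors with
$N_{\gamma\delta}=\pm1$ and $N_{-\gamma,-\delta}=-N_{\gamma\delta}$, we set
\begin{equation}
N(\Gamma)=\prod_{\text{vertices}}N_{\delta'\delta}.
\end{equation}
An elastic diagram with $L$ loops has $3L+1$ internal edges and $L+1$ vertices of each
kind. The product of its couplings \eqref{coupling} does not depend on the choice of
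root vectors, and equals
\begin{equation}\label{prodC}
\prod_vC_v=(4g^2/h)^{L+1}\,N(\Gamma)\prod_v\omega_v,\qquad
\omega_v=\omega(\delta,\delta')>0 .
\end{equation}
In particular, $N(\Gamma)$ is independent of the frame when $\Gamma$ is elastic.

A \emph{word} is a sequence $(\gamma_1,\dots,\gamma_n)$ of positive roots with sum
$\alpha+\beta$. Its \emph{area} is $\sum_{j<k}\omega(\gamma_j,\gamma_k)$. Reading a time
slice of a web from left to right gives a word. Lines arriving at a point do so in
order of decreasing velocity, and lines leaving it do so in order of increasing
velocity. So the area drops whenever lines cross, merge or split, and is otherwise
constant. There are finitely many words, and hence finitely many on-shell diagrams.

Let $\kappa$ denote the moment of the incoming leg $\beta$.

\begin{lemma}\label{convex}
Let $\Gamma$ be on-shell, and consider a flow with all $\tau_e\ge0$ and all outgoing
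moments zero.
\begin{enumerate}[i)]
\item If the origin lies on every outgoing leg, then $\kappa\le0$. Equality holds only if
all vertices are at the origin.
\item If $\Gamma$ is elastic and its outgoing legs start at $s_\alpha p_\alpha$ and
$s_\beta p_\beta$, then $s_\alpha\ge0$, $s_\beta\ge0$ and $\kappa\le\omega_0s_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the legs be attached at points $x_j$ and have outward momenta $P_j$. Let $f$ be a
linear function and $c$ a generic real number. Summing momentum conservation over the
vertices with $f>c$ gives
\begin{equation}\label{flux}
\sum_{\text{internal $e$ crossing }f=c}|f(p_e)|=\sum_{j:\,f(x_j)>c}f(P_j).
\end{equation}
One consequence is that
\begin{itemize}
\item[($*$)] no non-empty set of vertices of $\Gamma$ is left by exactly two lines.
\end{itemize}
Indeed, the two lines would carry opposite roots $\pm\gamma$. Applying \eqref{flux}
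with $f=\gamma(\cdot)$ to that part of a web shows that all its edges are parallel to
$p_\gamma$, which is impossible at a vertex.

Let $x_\alpha$ and $x_\beta$ be the ends of the incoming legs. The total moment is
conserved, so $\beta(x_\beta)=\kappa$ and $\alpha(x_\alpha)=-\kappa$.

i) Cut the outgoing legs at the origin and join them there to a single leg of momentum
$p_\alpha+p_\beta$. The graph is now connected. Take $f=\alpha(\cdot)$ and
$f=\beta(\cdot)$ in \eqref{flux}, and use $\beta(p_\alpha)=-\alpha(p_\beta)=\omega_0$.
We find that every vertex $x$ satisfies
\begin{equation}\label{box}
0\le\alpha(x)\le\alpha(x_\beta),\qquad \beta(x_\alpha)\le\beta(x)\le0 .
\end{equation}
In particular $\kappa\le0$.

Suppose that $\kappa=0$ and $x_\alpha\ne0$. Let $V$ be the set of vertices with
$\alpha(x)=0$ and $\beta(x)<0$. It contains $x_\alpha$ but not $x_\beta$. The edges
directed out of $V$ have $\alpha(p_e)\ge0$ by \eqref{box}, and their roots sum to
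$\alpha$. So they all run along the axis $\alpha(x)=0$ to the origin, and their roots
lie on the ray of $p_\alpha$. The roots on a ray are linearly independent, so there is
exactly one such edge. This contradicts ($*$). Thus $x_\alpha=0$, and similarly
$x_\beta=0$. By \eqref{box}, all vertices are at the origin.

ii) In the same way, \eqref{flux} shows that every vertex satisfies
$\alpha(x)\ge-\omega_0s_\beta$ and $\beta(x)\le\omega_0s_\alpha$. Apply the first
inequality to $s_\alpha p_\alpha$ and $x_\alpha$, and the second to $s_\beta p_\beta$.
\end{proof}

\subsection{Leading singularities}

Let $\Gamma$ be an elastic on-shell diagram with $L$ loops. Let $K_\Gamma$ be the cone of
its webs with outgoing moments zero. This is the space of webs modulo translation, and
it has dimension $L+1$. Define
\begin{equation}\label{AG}
A_\Gamma(u,\eta_\alpha,\eta_\beta)=N(\Gamma)\int_{K_\Gamma}e^{-\Lambda}\,d\mu,\qquad
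\Lambda=-u\kappa+\eta_\alpha s_\alpha+\eta_\beta s_\beta .
\end{equation}
By lemma \ref{convex}, $\Lambda$ is positive on $\overline K_\Gamma\setminus\{0\}$ when
\begin{equation}\label{region}
u>0,\qquad \eta_\alpha>\omega_0u,\qquad\eta_\beta>\omega_0u .
\end{equation}
So the integral converges there. It extends to a rational function, homogeneous of
degree $-L-1$.

We now check that this is the leading singularity of the Feynman integral. Let
$\lambda>0$ be small, and let $p'_\beta$ be $p_\beta$ rotated through the angle
$\lambda u$. Take the incoming momenta to be $p_\alpha$ and $p'_\beta$, so that
$\theta=\ii(\pi r/h+\lambda u)$. Take the outgoing momenta to be $p_\alpha+\lambda k$
and $p'_\beta-\lambda k$, and put
\[
\eta_\alpha=-k\cdot p_\alpha,\qquad\eta_\beta=k\cdot p_\beta .
\]
To first order the outgoing squared masses are $m_a^2-2\lambda\eta_\alpha$ and
$m_b^2-2\lambda\eta_\beta$, so the mass shell is $\eta_\alpha=\eta_\beta=0$. The
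contribution of $\Gamma$ to the S-matrix is
\begin{equation}\label{feyn}
S_\Gamma(\lambda)=\frac{\prod_vC_v}{4\,p_\alpha\wedge p'_\beta}
\int\frac{d^{2L}l}{(2\pi)^{2L}}\prod_e\frac1{(l_e+\ii q_e)^2+m_e^2}.
\end{equation}
Here $l_e$ is the Euclidean loop momentum through $e$, and $(q_e)$ is a real routing of
the external momenta with $|q_e|<m_e$. The last condition makes \eqref{feyn} the
analytic continuation of the Euclidean integral.

\begin{proposition}\label{leading}
In the region \eqref{region} such a routing exists for small $\lambda$, and
\[
\lim_{\lambda\to0}\lambda^{L+1}S_\Gamma(\lambda)
=\ve^{L+1}A_\Gamma(u,\eta_\alpha,\eta_\beta).
\]
\end{proposition}

\begin{proof}
Let $K\subset\mathbb R^{3L+1}$ be the space of those $(\tau_e)$ for which
$\sum\pm\tau_ep_e=0$ around each loop. The cone $K_\Gamma$ is its intersection with the
open positive orthant, so $\dim K=L+1$. The map $l\mapsto(p_e\cdot l_e)$ sends
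$\mathbb R^{2L}$ onto $K^\perp$, and is therefore injective.

Choose a routing $q_e=p_e+\lambda k_e+O(\lambda^2)$. Summation by parts gives
$\sum_e\tau_e\,p_e\cdot k_e=-\Lambda$ on $K$. This is negative on
$\overline K_\Gamma\setminus\{0\}$. By the separation theorem we can add an element of
$K^\perp$, that is, change the routing, so that $p_e\cdot k_e<0$ for all $e$. Then
$|q_e|<m_e$ for small $\lambda$.

The real part of the denominator for $e$ is now at least $|l_e|^2+c\lambda$ for some
$c>0$, and its imaginary part is $2l_e\cdot q_e$. So its modulus is at least
$c'(\lambda+|p_e\cdot l_e|)$ for some $c'>0$. Replace $l$ by $\lambda l$. This extracts
a factor $\lambda^{-L-1}$, and leaves an integrand bounded by a multiple of
$\prod_e(1+|y_e|)^{-1}$, where $y_e=p_e\cdot l_e$.

This bound is integrable. A web provides a relation $\sum\tau_ey_e=0$ with all
$\tau_e>0$. So in the region where a given $|y_e|$ is the largest, we can use $2L$ of
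the other $y$'s as coordinates, and the bound is at most
$\prod(1+|y|)^{-1-1/(2L)}$ over those coordinates. By dominated convergence and Fourier
inversion, $\lambda^{L+1}$ times the integral in \eqref{feyn} tends to
\[
\int\frac{d^{2L}l}{(2\pi)^{2L}}\prod_e\frac1{2\ii\,p_e\cdot l_e-2p_e\cdot k_e}
=2^{-3L-1}\int_{\tau>0}e^{-\Lambda}\prod_ed\tau_e
\prod_{\text{loops}}\delta^2\Big(\sum\pm\tau_ep_e\Big).
\]

It remains to compare measures. Let $d^2x$ be the measure on overall translations. Its
product with the measure on the right is
$\prod_vd^2x_v\prod_e\delta(p_e\wedge(x'_e-x_e))$, where $x_e,x'_e$ are the ends of $e$.
Now $\omega_v\,d^2x_v$ is the lattice measure on the three moments at $v$, and the delta
functions match the moments at the two ends of each edge. Multiplying by
$\prod_v\omega_v$ therefore gives the lattice measure on all flows. This is $d\mu$ times
the measure on the two outgoing moments, and the latter is $\omega_0\,d^2x$. By
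\eqref{prodC}, the overall constant is
$(4\omega_0)^{-1}(4g^2/h)^{L+1}2^{-3L-1}\omega_0=\ve^{L+1}$.
\end{proof}

\subsection{The shuffle algebra}

Fix a frame and $\ve>0$. For $\nu\in Q_+$ let $\Sh_\nu$ be the space of entire functions
of variables $z_{i,1},\dots,z_{i,\nu^i}$, $i\in I$, which are symmetric in the variables
of each node. Put
\begin{equation}
\zeta_{ii}(z)=\frac{z-\ve}z,\qquad
\zeta_{ij}(z)=z\quad\text{and}\quad\zeta_{ji}(z)=-z-\ve\quad\text{if }i\to j,
\end{equation}
and $\zeta_{ij}=1$ for all other pairs. The shuffle algebra $\Sh=\bigoplus_\nu\Sh_\nu$ has
the associative product
\begin{equation}\label{shuffle}
F*G=\sum F(z')\,G(z'')\prod\zeta_{ij}(z'_{i,k}-z''_{j,l}).
\end{equation}
The sum is over all ways of dividing the variables between $F$ and $G$. The product is
over all pairs consisting of a variable of $F$ and a variable of $G$.

Let $Y$ be the Yangian of $\g$ with parameter $\hbar=-\ve$, in its current presentation
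\cite{Dr}. It contains $U(\g)$, with $x^+_{i,0}=e_{\alpha_i}$. Its positive half $Y^+$
is defined by the Serre relations and
\[
[x^+_{i,k+1},x^+_{j,l}]-[x^+_{i,k},x^+_{j,l+1}]
=\tfrac\hbar2(\alpha_i,\alpha_j)\,\{x^+_{i,k},x^+_{j,l}\},
\]
where $\{\,,\}$ is the anticommutator. The assignment
\[
x^+_{i,k}\mapsto(z_{i,1}-\ve/2)^k\quad(i\in I_\bl),\qquad
x^+_{j,k}\mapsto z_{j,1}^k\quad(j\in I_\wh)
\]
respects these relations. Up to a shift of the variables it is the usual homomorphism
$Y^+\to\Sh$ \cite{En,YaZh}. For $\xi$ in the Cartan subalgebra there is an element
$H(\xi)\in Y$ with $[H(\xi),x^+_{i,k}]=\alpha_i(\xi)\,x^+_{i,k+1}$. It is linear in
$\xi$, and equals $h_{i,1}-\frac\hbar2h_{i,0}^2$ on the $i$th simple coroot. We need one
consequence of the equivalence between Drinfeld's two presentations of $Y$.

\begin{theorem}[\cite{Dr,GRW}]\label{J}
The element $J(\xi)=H(\xi)+\frac\hbar4\sum_{\delta>0}\delta(\xi)\{e_\delta,e_{-\delta}\}$
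commutes with $e_\gamma$ whenever $\gamma(\xi)=0$.
\end{theorem}

For a positive root $\gamma$ let $E_\gamma\in\Sh_\gamma$ be the image of $e_\gamma$. It is
a polynomial in the differences of the variables. For $x\in\Pi$ let $D_x$ be
multiplication by $\sum_{i,k}\alpha_i(x)z_{i,k}$, which is a derivation of $\Sh$. From now
on, a sum over $\delta+\delta'=\gamma$ runs over pairs of positive roots with $\delta$
faster than $\delta'$.

\begin{proposition}\label{eom0}
There are constants $c_\gamma$ such that
\[
D_{p_\gamma}E_\gamma=\ve\sum_{\delta+\delta'=\gamma}
\omega(\delta,\delta')\,N_{\delta'\delta}\,E_\delta*E_{\delta'}+c_\gamma E_\gamma .
\]
\end{proposition}

\begin{proof}
Define $\xi$ by $\nu(\xi)=\nu(p_\gamma)=\omega(\gamma,\nu)$. Then $\gamma(\xi)=0$, and
theorem \ref{J} gives
\[
[H(\xi),e_\gamma]=\frac\ve4\sum_{\delta>0}\delta(\xi)
\Big(\{[e_\delta,e_\gamma],e_{-\delta}\}+\{e_\delta,[e_{-\delta},e_\gamma]\}\Big).
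\]
The first term for $\delta$ cancels the second term for $\delta+\gamma$, and
$\delta=\gamma$ contributes nothing. There remain the second terms for which
$\delta'=\gamma-\delta$ is a positive root. For these,
$[e_{-\delta},e_\gamma]=N_{\delta\delta'}e_{\delta'}$ and
$\delta(\xi)=-\omega(\delta,\delta')$. Hence
\[
[H(\xi),e_\gamma]=\frac\ve2\sum_{\delta+\delta'=\gamma}
\omega(\delta,\delta')\,N_{\delta'\delta}\,\{e_\delta,e_{\delta'}\}.
\]
Replacing each anticommutator by $2e_\delta e_{\delta'}$ changes this by a multiple of
$e_\gamma$. The image of the left-hand side in $\Sh$ differs from $D_{p_\gamma}E_\gamma$
by a multiple of $E_\gamma$, which comes from the shift by $\ve/2$.
\end{proof}

\section{Coxeter Orbits and Higher Poles}\label{poles}

Let $A_L=\sum_\Gamma A_\Gamma$, where the sum is over the elastic on-shell diagrams with
$L$ loops. Nothing in \eqref{AG} guarantees that an individual term is finite on the
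mass shell. Our main result concerns the sum.

\begin{theorem}\label{main}
For every $L\ge0$, the rational function $A_L$ is regular at
$\eta_\alpha=\eta_\beta=0$, $u\ne0$, and
\begin{equation}\label{maineq}
1+\sum_{L\ge0}\ve^{L+1}A_L(u,0,0)
=\Big(1+\frac\ve u\Big)^{n_{ab}(r-1)}\Big(1-\frac\ve u\Big)^{n_{ab}(r+1)} .
\end{equation}
\end{theorem}

\begin{corollary}
At a pole of order $P\ge1$ there exist on-shell diagrams with $P-1$ loops. Their leading
singularities sum on the mass shell to $(-1)^{n_{ab}(r+1)}(\ve/u)^P$. At each higher
loop order the leading singularities cancel.
\end{corollary}

Here is a small example. Take $\g=\mathfrak{sl}_4$, write the root
$\epsilon_k-\epsilon_l$ as $kl$, and project $\epsilon_k$ to $\ii^k\in\mathbb C=\Pi$.
The roots $\alpha=13$ and $\beta=24$ describe the double pole of
$S_{22}=\{1\}\{3\}$ at $\theta=\ii\pi/2$. There is no on-shell tree diagram. At one loop
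there are two diagrams, whose webs are rectangles. The vertices of the first are
\[
13\to12+23,\qquad 12+24\to14,\qquad 23\to24+43,\qquad 14+43\to13,
\]
and the second is obtained by exchanging $12\leftrightarrow43$ and
$23\leftrightarrow14$. Both have $N(\Gamma)=1$. Let $\tau$ be the parameter of the sides
parallel to $p_{12}$, and $\tau'$ that of the other sides. Then $\kappa=2(\tau-\tau')$,
$s_\alpha=s_\beta=\tau/2$ and $d\mu=2\,d\tau\,d\tau'$, so
\[
A_1=\frac4{u\,(\eta_\alpha+\eta_\beta-4u)} .
\]
On the mass shell this is $-u^{-2}$, in agreement with $(1+\ve/u)(1-\ve/u)$. At the other
extreme, the theorem says that the diagrams at a twelfth-order pole of the $E_8$ theory
sum to $(1-\ve^2/u^2)^6-1$.

The rest of this section proves the theorem. Lemmas \ref{one} and \ref{two} describe
the values of shuffle products at two kinds of special point. Proposition \ref{solve}
identifies such a value with a sum over webs. The theorem then follows by a Laplace
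transform. We fix $0<\ve<u$ and, until the last step, a frame.

Let $\ev_k(F)$ be the value of $F\in\Sh$ when all its variables equal $k$.

\begin{lemma}\label{one}
Let $\gamma$ be a positive root.
\begin{enumerate}[i)]
\item If $F\in\Sh_\rho$ and $G\in\Sh_{\gamma-\rho}$ with $\rho\ne0,\gamma$, then
$\ev_k(F*G)=0$ unless $\rho$ is slower than $\gamma$.
\item We have $\ev_k(E_\gamma)\ne0$ and $c_\gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translating the variables we may take $k=0$.

i) We read the shuffle product geometrically, following \cite{KS}. Write
\[
F*G=\sum\Theta(z',z'')\,
\frac{\prod_{i\to j}\prod_{k,l}(z''_{j,l}-z'_{i,k})}
     {\prod_i\prod_{k,l}(z''_{i,l}-z'_{i,k})},
\]
where $\Theta$ is entire and symmetric in each group of variables. The value at $0$
depends only on a Taylor polynomial of $\Theta$, so we may assume that $\Theta$ is a
polynomial. Let $\mathcal V_i$ and $\mathcal Q_i$ be the tautological sub- and quotient
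bundles on $\prod_i\mathrm{Gr}(\rho^i,\gamma^i)$. By the localization formula, the sum is
the torus-equivariant integral over this variety of $\Theta$ times the Euler class of
\[
\bigoplus_{i\to j}\mathrm{Hom}(\mathcal V_i,\mathcal Q_j).
\]
Its value at $0$ is the ordinary integral. The representation $M_\gamma$ defines a
section of this bundle, whose zeros are the subrepresentations of dimension $\rho$. If
$\rho$ is not slower than $\gamma$ there are none, by lemma \ref{stable}, and the Euler
class vanishes.

ii) The $n$th power of $E_{\alpha_i}$ is the constant function $n!$. Therefore
\[
\ev_0\Big(\prod_{j\in I_\wh}E_{\alpha_j}^{*\gamma^j}*
\prod_{i\in I_\bl}E_{\alpha_i}^{*\gamma^i}\Big)
=\prod_i\gamma^i!\,\prod_{i\to j}(-\ve)^{\gamma^i\gamma^j}\ne0 .
\]
By the Poincar\'e--Birkhoff--Witt theorem, the element in brackets is a linear
combination of products of the $E_\delta$ in order of weakly decreasing velocity. By i),
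$\ev_0$ kills every such product with at least two factors. So $\ev_0(E_\gamma)\ne0$.
Now apply $\ev_0$ to proposition \ref{eom0}. The left-hand side vanishes, and so does the
sum, by i). Hence $c_\gamma=0$.
\end{proof}

For $x\in\Pi$ put $E_\gamma(x)=e^{D_x}E_\gamma$. Since $e^{D_x}$ is an automorphism of
$\Sh$, we now have
\begin{align}
E_{\delta'}(x)*E_\delta(x)-E_\delta(x)*E_{\delta'}(x)
&=N_{\delta'\delta}\,E_{\delta+\delta'}(x),\label{comm}\\
\partial_{p_\gamma}E_\gamma(x)
&=\ve\sum_{\delta+\delta'=\gamma}\omega(\delta,\delta')\,N_{\delta'\delta}\,
E_\delta(x)*E_{\delta'}(x).\label{eom}
\end{align}
The right-hand side of \eqref{comm} is zero if $\delta+\delta'$ is not a root. These two
equations will account for the splitting and the merging vertices respectively.

For $F\in\Sh_{\alpha+\beta}$, set $\alpha^i$ of the variables of each node $i$ equal to
$0$ and the other $\beta^i$ equal to $u$. Let $\Ev(F)$ be the resulting value, divided by
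the non-zero constant
\begin{equation}\label{norm}
\ev_0(E_\alpha)\,\ev_u(E_\beta)\prod_{i,j}\zeta_{ij}(-u)^{\alpha^i\beta^j}.
\end{equation}
A \emph{decomposition} of a word $(\gamma_1,\dots,\gamma_n)$ is a choice of
$\rho_j,\sigma_j\in Q_+$ with $\gamma_j=\rho_j+\sigma_j$, $\sum\rho_j=\alpha$ and
$\sum\sigma_j=\beta$. We call it \emph{admissible} if
\begin{itemize}
\item each partial sum $\rho_1+\dots+\rho_j$ is $0$, or $\alpha$, or slower than $\alpha$;
\item each partial sum $\sigma_1+\dots+\sigma_j$ is $0$, or $\beta$, or slower than $\beta$.
\end{itemize}
In that case $\rho_n$ is $0$, or $\alpha$, or faster than $\alpha$, and likewise for
$\sigma_n$ and $\beta$.

\begin{lemma}\label{two}
For every word,
\begin{equation}\label{expand}
\Ev\big(E_{\gamma_1}(x_1)*\dots*E_{\gamma_n}(x_n)\big)
=\sum R_{\rho,\sigma}(x_1,\dots,x_n)\,\exp\Big(u\sum_j\sigma_j(x_j)\Big),
\end{equation}
where the sum is over admissible decompositions and the $R_{\rho,\sigma}$ are
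polynomials. For the word $(\alpha,\beta)$, the decomposition with $\rho_1=\alpha$ and
$\sigma_2=\beta$ has $R=1$. For the word $(\beta,\alpha)$, the decomposition with
$\sigma_1=\beta$ and $\rho_2=\alpha$ has
\begin{equation}\label{Su}
R=S(u):=\Big(1+\frac\ve u\Big)^{-\langle\alpha,\beta\rangle}
\Big(1-\frac\ve u\Big)^{\langle\beta,\alpha\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Near the point of evaluation the variables form two clusters, one near $0$ and one near
$u$. Group the terms of the shuffle product according to the numbers $\rho_j$ and
$\sigma_j$ of variables which the $j$th factor takes from the two clusters.

In a given group, let $\Theta$ be the product of the $n$ functions $E_{\gamma_j}(x_j)$
and of all the $\zeta$'s which join different clusters. It is holomorphic near the point,
because $u\ne0$, and it is symmetric in each of its $2n$ blocks of variables. Its Taylor
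coefficients are polynomials in the $x_j$ times $\exp(u\sum\sigma_j(x_j))$. The sum of
the group is obtained from $\Theta$ by forming the shuffle sum within each cluster. So it
is holomorphic, and its value depends on only finitely many Taylor coefficients.

Expand a Taylor polynomial of $\Theta$ in products of symmetric polynomials of the blocks.
The value of the group becomes a linear combination of numbers
\[
\ev_0(F_1*\dots*F_n)\,\ev_u(G_1*\dots*G_n),\qquad
F_j\in\Sh_{\rho_j},\quad G_j\in\Sh_{\sigma_j}.
\]
By lemma \ref{one}, these vanish unless the decomposition is admissible.

Each of the two special decompositions consists of a single term of \eqref{shuffle}. The
first gives $1$, by \eqref{norm}. The second gives
$\prod_{i,j}\big(\zeta_{ji}(u)/\zeta_{ij}(-u)\big)^{\alpha^i\beta^j}$, which is
\[
\prod_i\Big(\frac{u-\ve}{u+\ve}\Big)^{\alpha^i\beta^i}
\prod_{i\to j}\Big(\frac{u+\ve}u\Big)^{\alpha^i\beta^j}
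\Big(\frac u{u-\ve}\Big)^{\beta^i\alpha^j}.
\]
By \eqref{euler} this equals $S(u)$.
\end{proof}

A \emph{line} is a pair $(\gamma,\mu)$, where $\gamma$ is a positive root and
$\mu\in\mathbb R$. We draw it as the set $\gamma(x)=\mu$. Let $\LL$ be a list of lines,
no two coincident, whose roots sum to $\alpha+\beta$. Given a time $t$, number the lines
from left to right as they stand just before $t$, and let $x_j$ be the point of the $j$th
line at time $t$. This defines the \emph{word of} $(\LL,t)$. We attach two numbers to
these data:
\begin{align}
\Psi(\LL,t)&=\Ev\big(E_{\gamma_1}(x_1)*\dots*E_{\gamma_n}(x_n)\big),\\
W(\LL,t)&=\sum_\Gamma\ve^{m(\Gamma)}N(\Gamma)\int e^{u\kappa}\,d\mu .\label{Wdef}
\end{align}
In \eqref{Wdef} the sum is over all on-shell diagrams, connected or not, and $m(\Gamma)$
is the number of merging vertices. The integral is over the webs whose outgoing legs lie
on the lines of $\LL$ and whose vertices are all earlier than $t$. These webs form a
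polyhedron. Lemma \ref{convex} i) applies to its recession cone, so the integral
converges.

\begin{proposition}\label{solve}
For almost all values of the moments of $\LL$, we have $W(\LL,t)=\Psi(\LL,t)$ for all $t$.
\end{proposition}

\begin{proof}
We may assume that different pairs of lines cross at different times. We shall compare
both functions with the recursion
\begin{equation}\label{rec}
X(\LL,t)=X_0(\LL)+\sum_{\substack{\text{crossings}\\ t'<t}}N_{\delta'\delta}\,X(\LL',t')
+\ve\sum_{(\gamma,\mu)\in\LL}\ \sum_{\delta+\delta'=\gamma}N_{\delta'\delta}
\int_{t'<t}X(\LL'',t')\,|d\mu_\delta| .
\end{equation}
The notation is as follows.
\begin{itemize}
\item $X_0(\LL)=e^{u\mu}$ if $\LL$ consists of a line with root $\alpha$ and a line
$(\beta,\mu)$. Otherwise $X_0(\LL)=0$.
\item The first sum is over pairs of lines of $\LL$ which cross at a time $t'<t$ and
whose roots $\delta,\delta'$, with $\delta$ the faster, sum to a root. In $\LL'$ the pair
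is replaced by the line with root $\delta+\delta'$ through the crossing point.
\item In $\LL''$ the line $(\gamma,\mu)$ is replaced by the two lines with roots $\delta$
and $\delta'$ through its point at time $t'$. The moment of the first is $\mu_\delta$, so
that $|d\mu_\delta|=\omega(\delta,\delta')\,dt'/t(p_\gamma)$.
\end{itemize}

\emph{The recursion for $W$.} The diagram without vertices contributes $X_0$. In any
other web, remove the latest vertex. If it is a splitting vertex, it sits at a crossing
of two lines of $\LL$, and what remains is an arbitrary web counted by $W(\LL',t')$. If
it is a merging vertex, it sits on one line of $\LL$, and what remains is an arbitrary
web counted by $W(\LL'',t')$.

Every component of a diagram has an incoming leg, since $t(p_e)$ is positive and
conserved. So the outgoing moments of a diagram can be prescribed freely, over
$\mathbb R$ or over $\mathbb Z$. It follows that $d\mu$ is unchanged in the splitting case,
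and factors as $|d\mu_\delta|\,d\mu$ in the merging case. It also follows that the webs
with more than one latest vertex have measure zero. Thus $W$ satisfies \eqref{rec}, with
absolutely convergent integrals.

\emph{The recursion for $\Psi$.} Between crossings, the time derivative of $\Psi(\LL,t)$
is given by \eqref{eom}. At a crossing, $\Psi$ jumps by the amount given by \eqref{comm}.
Integrating from an initial time $t_0$, we obtain \eqref{rec} with $t'$ restricted to
$t'\ge t_0$ and with $\Psi(\LL,t_0)$ in place of $X_0(\LL)$. We claim that
\begin{equation}\label{past}
\lim_{t_0\to-\infty}\Psi(\LL,t_0)=X_0(\LL).
\end{equation}

In the far past the lines have velocities $v_1\ge\dots\ge v_n$. Each term of
\eqref{expand} is then a polynomial in $t_0$ times $e^{uct_0}$, where
\[
c=\sum_j\big(t(p_{\sigma_j})\,v_j-y(p_{\sigma_j})\big)
=\sum_jt(p_{\sigma_j})\,(v_j-v_\beta).
\]
By admissibility, $\rho_n$ is zero or has velocity at least $v_\alpha>v_\beta$, and
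$\sigma_n$ is zero or has velocity at least $v_\beta$. Hence $v_n\ge v_\beta$, and so
$c\ge0$.

If $c=0$ then $v_n=v_\beta$, which forces $\rho_n=0$ and $\sigma_n=\beta$. The remaining
roots $\gamma_j=\rho_j$ sum to $\alpha$, and the first of them is not slower than their
sum. By admissibility it equals $\alpha$. So the word is $(\alpha,\beta)$, and by lemma
\ref{two} the term is exactly $X_0(\LL)$. All other terms tend to zero, which proves
\eqref{past}.

\emph{Comparison.} The words of $(\LL',t')$ and $(\LL'',t')$ have strictly greater area
than the word of $(\LL,t)$, as in section \ref{webs}. We argue by descending induction on
the area. The moments of $\LL'$ are the image of those of $\LL$ under a linear surjection.
The moments of $\LL''$ are the image of those of $\LL$, together with $\mu_\delta$, under a
linear isomorphism. So the inductive hypothesis and Fubini's theorem allow us, for almost
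all $\LL$, to replace $\Psi$ by $W$ in the two sums of the recursion for $\Psi$. Letting
$t_0\to-\infty$ gives $\Psi(\LL,t)=W(\LL,t)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For $T=(T_\alpha,T_\beta)$ in the open positive quadrant, put
\[
W(T)=1+\sum_\Gamma\ve^{L+1}N(\Gamma)
\int_{K_\Gamma\cap\{s_\alpha<T_\alpha,\ s_\beta<T_\beta\}}e^{u\kappa}\,d\mu,
\]
where the sum is over the elastic on-shell diagrams and $L$ is the number of loops of
$\Gamma$. Since $s_\alpha,s_\beta\ge0$ on $K_\Gamma$, we have in the region \eqref{region}
\begin{equation}\label{laplace}
1+\sum_L\ve^{L+1}A_L=\eta_\alpha\eta_\beta\int_0^\infty\!\!\int_0^\infty
W(T)\,e^{-\eta_\alpha T_\alpha-\eta_\beta T_\beta}\,dT_\alpha\,dT_\beta .
\end{equation}

Let $x=T_\beta p_\beta$ and $x'=T_\alpha p_\alpha$. The rays on which $x'-x$ is parallel
to some $p_\gamma$ cut the quadrant into finitely many sectors. For $T$ inside a sector,
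choose a frame in which $x$ and $x'$ have the same time $t$, with $x$ on the left. The
positive system depends only on the sector, and it contains $\alpha$ and $\beta$.

Let $\LL$ consist of the lines $(\beta,0)$ and $(\alpha,0)$. By ($*$), the only
disconnected diagram with these outgoing legs is the one without vertices. The latest
vertex of a web lies on an outgoing leg. Hence $W(T)=W(\LL,t)$. Translation by any
$x_0\in\Pi$ multiplies both $W$ and $\Psi$ by $e^{u\beta(x_0)}$, and it changes the two
moments arbitrarily. So proposition \ref{solve} holds for this particular $\LL$, and
\[
W(T)=\Ev\big(E_\beta(x)*E_\alpha(x')\big).
\]

A decomposition of $(\beta,\alpha)$ is determined by $\rho=\rho_1=\sigma_2$. By lemma
\ref{two}, we have in each sector
\begin{equation}\label{WT}
W(T)=S(u)+\sum_{\rho\ne0}R_\rho(T)\,
\exp\big(uT_\alpha\,\omega(\alpha,\rho)+uT_\beta\,\omega(\rho,\beta)\big),
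\end{equation}
with polynomials $R_\rho$. The constant $S(u)$ is the same in all sectors, because the
Euler form does not depend on the frame. It contributes $S(u)$ to \eqref{laplace}.

For the other terms, admissibility gives
\[
\omega(\alpha,\rho)>0\ \text{ unless }\rho=\alpha,\qquad
\omega(\rho,\beta)>0\ \text{ unless }\rho=\beta .
\]
Write the exponent in \eqref{WT} as $u f_\rho(T)$, and let $T'$ and $T''$ span the two
sides of the sector. The Laplace transform of the term over the sector is a rational
function of $\eta=(\eta_\alpha,\eta_\beta)$. Its denominator is a product of powers of
\[
\eta\cdot T'-uf_\rho(T')\qquad\text{and}\qquad\eta\cdot T''-uf_\rho(T'').
\]
So it is regular at $\eta=0$, with two possible exceptions.

The first exception is the term $\rho=\alpha$ in the sector bounded by the
$T_\alpha$-axis. In that sector $\alpha$ lies on the fastest ray, so it is a simple root.
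As $\alpha(x')=0$, the element $E_\alpha(x')$ is then the constant function $1$. Thus the
term does not depend on $T_\alpha$, and its transform is $\eta_\alpha^{-1}$ times a
function regular at $\eta=0$. The second exception is the term $\rho=\beta$ in the sector
bounded by the $T_\beta$-axis. There $\beta$ is simple, and the transform is
$\eta_\beta^{-1}$ times a regular function.

After multiplication by $\eta_\alpha\eta_\beta$, every term with $\rho\ne0$ is therefore
regular at $\eta=0$ and vanishes there. So \eqref{laplace} is regular at $\eta=0$, with
value $S(u)$. This holds for all $0<\ve<u$, and the sum over $L$ is finite, so each $A_L$
is regular at $\eta=0$. By homogeneity this is so for every $u\ne0$. Finally, lemma
\ref{mult} identifies $S(u)$ with the right-hand side of \eqref{maineq}.
\end{proof}

\section{Outlook}\label{outlook}

In terms of the quiver, the two exponents in \eqref{maineq} are
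$\dim\mathrm{Ext}^1(M_\alpha,M_\beta)$ and $\dim\mathrm{Hom}(M_\beta,M_\alpha)$. The proof
shows why a large sum of diagrams has so simple a value. Only one term of \eqref{WT}
survives on the mass shell, and that term is a product of elementary factors, one for
each pair of simple roots taken from $\alpha$ and from $\beta$.

Theorem \ref{main} allows the outgoing momenta to reach the mass shell along any path,
with the incoming momenta already on shell. We expect the sum to be regular as a function
of all four external masses, but we have not proved this. The subleading Laurent
coefficients, studied at one loop in \cite{BCKKS,DP1,FP}, involve the higher couplings and
lie outside the present method.

It is also natural to ask about the non-simply-laced theories, in which the masses and the
positions of the poles depend on the coupling \cite{DGZ,CDS}. The constants $c_\gamma$ of
proposition \ref{eom0} enter the recursion as mass shifts would, and their vanishing was
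essential here. Their analogues would be the first thing to understand in that case.

\end{document}
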